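\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\wA}{\widetilde A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Minimax designs for personalized treatment rules with many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider trials that divide $n$ subjects among $K$ treatments in order to learn which treatment suits a patient with given covariates. The responses follow normal linear models in $p$ independent covariates, with unrestricted coefficients, and $p\to\infty$, $p/n\to0$. For every $K$ we find the exact asymptotic minimax regret over all treatment rules. With allocation proportions $\nu_k$ and error variances $\sigma_k^2$ it equals $\kappa^{5/2}\sqrt{p/n}\,E\max_k\sigma_kZ_k/\sqrt{\nu_k}$, where $\kappa=(\sqrt5-1)/2$ and the $Z_k$ are independent standard normal variables. The minimax proportions depend only on the variances, and the bound is attained by complete randomization followed by a shrinkage rule. We then allow arbitrary adaptive designs. They give no improvement for two or three treatments. With equal variances, the balanced design is asymptotically minimax among all designs if and only if $K\le12$. For normal covariates we determine the minimax regret over all designs for every $K$, and show that two stages reduce the required sample size by a factor of order $\log K$.
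\end{abstract}

\section{Introduction}

A trial whose purpose is to personalize treatment ends with a rule that maps covariates to treatments. The rule is judged by its regret, the expected response that a future patient loses by following it instead of the best rule. In planning such a trial one would like to know how to allocate the subjects, how to turn the data into a rule, and how small a regret can be guaranteed.

\citet{ARP} studied the allocation problem for linear models and the least squares rule. For two treatments they proved that allocation in proportion to the error standard deviations minimizes a normal approximation to the regret, and they deduced a minimax design. For more treatments and one covariate, their optimal designs depend on the covariate and on the coefficients that the trial is meant to estimate. They left the minimax design for $K>2$ open and suggested sequential designs as a further direction. We answer both questions when the number of covariates is large, and we optimize over the treatment rule as well as the design.

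Minimax regret is a standard criterion for treatment choice \citep{Manski}. Exact solutions are known for two treatments when covariate values share no parametric structure \citep{Stoye}. Without covariates, \citet{Adu} showed that Neyman allocation between two treatments is minimax among all adaptive designs. For restricted classes of rules, \citet{KT} and \citet{AW} obtain the order of the regret. The closest work on design is that of \citet{KOIK}, who treat adaptive trials with covariates and $K$ arms. Their model is more general than ours, but their upper and lower bounds differ by a large constant and, for $K\ge3$, by a logarithmic factor. Bounds of this kind cannot single out the best allocation or decide whether adaptation helps.

In related settings, \citet{IK} and \citet{LSUW} show benefits of shrinkage in treatment choice, and \citet{KCBK} study many covariate cells with weak signals. \citet{SZB} compute exact Bayes regrets in high-dimensional Gaussian bandits. Our concern is the worst-case regret of future patients.

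Our first result gives the minimax regret, with its constant, for designs whose group proportions are set in advance. This class contains all the covariate-dependent designs of \citet{ARP}. The minimax proportions solve a convex problem that involves only the variances, and they reduce to Neyman's when $K=2$. Nothing is gained by letting the allocation depend on the covariates. The least squares rule, on the other hand, is wasteful: with two treatments it needs more than twice as many subjects as the minimax rule. The result is an analogue for treatment choice of the theorem of \citet{Pinsker}, in which a normal prior is also asymptotically least favorable.

Our other results concern all designs, including fully sequential ones. For three treatments the fixed design remains minimax. With equal variances the same is true up to twelve treatments, and false from thirteen on. The failure comes from an effect described by \citet{FP} in Bayesian selection, namely that it may pay to ignore some of many exchangeable alternatives. For large $K$ and normal covariates, adaptation saves a factor of order $\log K$ in the sample size. Without covariates such a saving is obtained by eliminating inferior arms \citep{EMM}. Here every arm may be best for some patients, so a different argument is needed.

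Section \ref{sec:problem} sets up the problem, and Section \ref{sec:limit} reduces it to a normal problem in $K$ dimensions. Designs with fixed proportions are treated in Section \ref{sec:fixed} and general designs in Section \ref{sec:adaptive}. Section \ref{sec:discussion} describes what remains open. All proofs are in the Appendix.

\section{Problem Statement}\label{sec:problem}

There are $K\ge2$ treatments $T_1,\ldots,T_K$. A subject with covariate vector $X\in\mathbb R^p$ who receives $T_k$ has response
\[
Y=g_k(X)+\ve,\qquad g_k(x)=\alpha_k+\beta_k^tx,\qquad \ve\sim N(0,\sigma_k^2),
\]
with independent errors. The coefficients $\gamma=(\alpha_k,\beta_k)_{k\le K}$ are unknown and unrestricted. We take the $\sigma_k>0$ as known. All results hold equally if they are only known upper bounds; see the remark after Lemma \ref{lem:ols}.

Throughout, the coordinates of $X$ are independent, with mean zero and variance one, and their densities and fourth moments are bounded by a constant $L$. The model is invariant under known invertible affine maps, so this covers the uniform distribution on $[0,1]^p$ and every known nondegenerate normal distribution. Limits are taken as
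\[
p\to\infty,\qquad p/n\to0,\qquad\text{with } K,\ \sigma_1,\ldots,\sigma_K \text{ and } L \text{ fixed}.
\]

The $n$ subjects are sampled independently from the population. A \emph{design} $\pi$ assigns them to treatments one at a time. Each assignment may depend on the covariates of all $n$ subjects, on earlier assignments and responses, and on external randomization. We write $N=(N_1,\ldots,N_K)$ for the group sizes. A \emph{rule} $\widehat\delta$ is any, possibly randomized, function of the data that assigns a treatment to each $x$. Its regret is
\[
R_\gamma(\pi,\widehat\delta)=E\Big[\max_kg_k(X)-g_{\widehat\delta(X)}(X)\Big],
\]
where $X$ belongs to a new patient. We study the normalized maximal regrets
\[
M_n(\pi,\widehat\delta)=\sqrt{n/p}\,\sup_\gamma R_\gamma(\pi,\widehat\delta),\qquad
M_n(\pi)=\inf_{\widehat\delta}M_n(\pi,\widehat\delta),\qquad M_n^*=\inf_\pi M_n(\pi).
\]

It is convenient to put $s=\sqrt{p/n}$ and write
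\[
(g_1(x),\ldots,g_K(x))^t=s\,(m+Bx),
\]
where $m\in\mathbb R^K$ and $B$ is a $K\times p$ matrix. Further notation: $Z=(Z_1,Z_2,\ldots)$ has independent standard normal coordinates, $e_K=E\max_{k\le K}Z_k$, and $\varphi$, $\Phi$, $\bPhi=1-\Phi$ are the normal density, distribution and survival functions. Finally,
\[
\kappa=\frac{\sqrt5-1}2=0.618034\ldots,\qquad\text{so that}\quad \kappa^2+\kappa=1\quad\text{and}\quad\kappa^{5/2}=0.30028\ldots
\]

\section{The regret in a limiting normal problem}\label{sec:limit}

Let $U\sim N(m,G)$ in $\mathbb R^K$, and let $\nu$ be a nonnegative vector. Suppose that we observe $U_k+\sigma_kZ_k/\sqrt{\nu_k}$ for each $k$ with $\nu_k>0$, with $Z$ independent of $U$. We then choose an index $\widehat k$ and lose $\max_kU_k-U_{\widehat k}$. With $\Lambda=\diag(\nu_k/\sigma_k^2)$, the posterior covariance of $U$ is $\Sigma(G,\nu)=G(I+\Lambda G)^{-1}$. Hence the Bayes risk is
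\[
r(m,G,\nu)=F(m,G)-F\big(m,G-\Sigma(G,\nu)\big),
\]
where $F(m,G)$ is the expected largest coordinate of a $N(m,G)$ vector. The function $r$ is continuous, and nonincreasing in each $\nu_k$. One should think of $U$ as $m+BX$, so that $G=BB^t$ describes how the mean responses vary across patients.

Although $r$ has no closed form in general, its maximum has one. Define
\[
w(\nu)=E\max_k\frac{\sigma_kZ_k}{\sqrt{\nu_k}},
\]
with $w(\nu)=\infty$ if some $\nu_k=0$.

\begin{lemma}\label{lem:golden}
For positive $\nu$ we have $\max_{m,G}r(m,G,\nu)=\kappa^{5/2}w(\nu)$. The maximum is attained at $m=0$, $G=\kappa\diag(\sigma_k^2/\nu_k)$.
\end{lemma}

The next two propositions connect $r$ with the trial. The first applies to every design.

\begin{proposition}\label{prop:lower}
Fix $m$ and a positive definite $G$, and give the columns of $B$ independent $N(0,G/p)$ priors. Uniformly over designs,
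\[
M_n(\pi)\ge E\,r(m,G,N/n)-o(1),
\]
where the expectation is taken under this prior.
\end{proposition}

For the upper bound we use \emph{complete randomization with proportions $\nu$}: groups of nonrandom sizes $n_k$, with $n_k/n\to\nu_k>0$, are formed without looking at the data. We allow $\sum_k\nu_k<1$, in which case some subjects are unused. Let $\widehat\alpha_k,\widehat\beta_k$ be the least squares estimators, and let $\wA$ be the $K\times p$ matrix with rows $\sqrt{n\nu_k/p}\;\widehat\beta_k^t/\sigma_k$. For a matrix $A$ and $J\subseteq\{1,\ldots,p\}$, let $A_{-J}$ be $A$ with the columns in $J$ set to zero, and let $A_J=A-A_{-J}$. Put $S_J=\wA_{-J}\wA_{-J}^t$, and obtain $\Theta_J$ from $S_J$ by replacing each eigenvalue $\lambda$ by $1/\max(\lambda,1)$. Choose a set $H$ maximizing
\begin{equation}\label{eq:H}
\tr\Theta_H-|H|/\sqrt p,
\end{equation}
and let $\widehat A=\wA-\Theta_H\wA_{-H}$. The \emph{shrinkage rule} is
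\begin{equation}\label{eq:rule}
\widehat\delta^{S}(x)=\arg\max_k\Big\{\widehat\alpha_k+\sigma_k\sqrt{p/(n\nu_k)}\,(\widehat Ax)_k\Big\},
\end{equation}
with ties resolved in favor of the smallest index.

For $H=\emptyset$, $\widehat A$ is a positive-part version of the matrix estimator of \citet{EM}. The set $H$ exempts a few influential covariates from shrinkage, in the spirit of \citet{Stein}. It is needed only for non-normal covariates.

\begin{proposition}\label{prop:upper}
Under complete randomization with proportions $\nu$ there is a set $J$, determined by the data and $\gamma$, such that uniformly in $\gamma$
\[
\sqrt{n/p}\,R_\gamma(\pi,\widehat\delta^S)\le E\,r\big(m+B_JX,\;B_{-J}B_{-J}^t,\;\nu\big)+o(1).
\]
If $X$ is normal and the rule is used with $H=\emptyset$, this holds with $J=\emptyset$.
\end{proposition}

\section{The case of fixed proportions}\label{sec:fixed}

\subsection{Minimax regret and minimax design}

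A sequence of designs has \emph{fixed proportions} if $\sup_\gamma E|N/n-\nu^{(n)}|\to0$ for some nonrandom probability vectors $\nu^{(n)}$. Independent assignment with probabilities $\pi_k(x)$, as in \citet{ARP}, has this property with $\nu_k^{(n)}=E\pi_k(X)$. So does any stratified, matched or sequential scheme with prescribed group sizes.

\begin{theorem}\label{thm:fixed}
Let $K\ge2$ and $\sigma_1,\ldots,\sigma_K$ be arbitrary.
\begin{enumerate}
\item[(a)] Every sequence of designs with fixed proportions $\nu^{(n)}\to\nu$ satisfies $\liminf M_n(\pi)\ge\kappa^{5/2}w(\nu)$.
\item[(b)] For a positive probability vector $\nu$, complete randomization with proportions $\nu$ satisfies $M_n(\pi,\widehat\delta^S)\to\kappa^{5/2}w(\nu)$.
\item[(c)] The function $w$ is strictly convex on the positive probability vectors and has a unique minimizer $\nu^*$. Complete randomization with proportions $\nu^*$, followed by \eqref{eq:rule}, is asymptotically minimax among all designs with fixed proportions and all rules.
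\end{enumerate}
\end{theorem}

Neither $\nu^*$ nor the constant depends on the distribution of the covariates. When all variances equal $\sigma^2$, symmetry and uniqueness give $\nu^*_k=1/K$, and the minimax regret in this class is asymptotic to
\begin{equation}\label{eq:balanced}
\kappa^{5/2}\,\sigma\,e_K\sqrt{Kp/n}.
\end{equation}
Thus $n\approx0.0902\,e_K^2K p\,\sigma^2/\Delta^2$ subjects are necessary and sufficient to guarantee a small regret $\Delta$.

\subsection{Two and three treatments}

For $K\le3$, the range of $K$ numbers is the sum of their pairwise distances divided by $K-1$. Therefore
\begin{equation}\label{eq:three}
E\max_k\sqrt{v_k}\,Z_k=\frac1{(K-1)\sqrt{2\pi}}\sum_{k<\ell}\sqrt{v_k+v_\ell}.
\end{equation}
For $K=2$ we get $\nu_1^*=\sigma_1/(\sigma_1+\sigma_2)$ and the minimax regret $0.1198\,(\sigma_1+\sigma_2)\sqrt{p/n}$.

To compare this with the least squares rule under the same design, take $\beta_1=\beta_2$ and $\alpha_1-\alpha_2=0.75\,s(\sigma_1+\sigma_2)$. By \eqref{eq:fit} below, that rule errs with probability tending to $\Phi(-0.75)$, so its regret is $0.16997\,(\sigma_1+\sigma_2)\sqrt{p/n}$ to first order. The squared ratio of the constants, which is the ratio of the required sample sizes, is $2.01$.

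For $K=3$, $\nu^*$ minimizes $\sum_{k<\ell}(\sigma_k^2/\nu_k+\sigma_\ell^2/\nu_\ell)^{1/2}$, the sum of the standard errors of the pairwise comparisons. For instance, the standard deviations $190,150,130$ of the dietary example in \citet{ARP} give $\nu^*\approx(0.40,0.32,0.28)$. A trial with these variances and many covariates has minimax regret about $69\sqrt{p/n}$.

\section{Adaptive designs}\label{sec:adaptive}

\subsection{When a fixed design cannot be improved}

We now remove every restriction on the design.

\begin{theorem}\label{thm:twelve}
\begin{enumerate}
\item[(a)] If $K\le3$, or if $K\le12$ and the variances are equal, then $M_n^*\to\kappa^{5/2}w(\nu^*)$.
\item[(b)] If $K\ge13$ and the variances are equal, then $\limsup M_n^*<\kappa^{5/2}w(\nu^*)$.
\end{enumerate}
In particular, with equal variances, balanced complete randomization is asymptotically minimax among all designs if and only if $K\le12$.
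\end{theorem}

By Proposition \ref{prop:lower}, part (a) follows if $\nu^*$ is the best allocation against its own least favorable prior. For equal variances this is the following inequality.

\begin{lemma}\label{lem:twelve}
Let $t(y)=\sqrt{y/(1+y)}$. The inequality
\begin{equation}\label{eq:twelve}
E\max_{k\le K}t(y_k)Z_k\le t(\kappa)\,e_K
\end{equation}
holds for all nonnegative $y_1,\ldots,y_K$ with mean $\kappa$ if $2\le K\le12$. For $K\ge13$ it fails when $y_K=0$ and the other $y_k$ are equal. More precisely, $e_{K-1}>e_K\sqrt{1-\kappa/K}$ for $K\ge13$.
\end{lemma}

The design that proves part (b) does not look at the responses. With high probability it runs the balanced trial, and otherwise it nearly omits one treatment.

\subsection{Any number of treatments}

For normal covariates we can identify the limit of $M_n^*$ in all cases. Let
\[
v^*=\sup_{m,G}\ \min_\nu\ r(m,G,\nu),
\]
where $\nu$ ranges over probability vectors. By Lemma \ref{lem:golden}, the constant $\kappa^{5/2}w(\nu^*)$ is the same expression with the two operations interchanged.

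\begin{theorem}\label{thm:adaptive}
Suppose that $X$ is normal. Then $M_n^*\to v^*$, and two-stage designs come arbitrarily close to this limit. Moreover $v^*\le5\,(\sigma_1^2+\cdots+\sigma_K^2)^{1/2}$. If all variances equal $\sigma^2$, then also $v^*\ge c\,\sigma\sqrt K$ for an absolute constant $c>0$.
\end{theorem}

With equal variances the best design therefore has regret of order $\sigma\sqrt{Kp/n}$. Since $e_K^2\sim2\log K$, formula \eqref{eq:balanced} shows that designs with fixed proportions need of order $\log K$ times as many subjects. Two stages suffice because the allocation has to respond only to $m$ and $BB^t$. A small pilot estimates these accurately enough, even though it estimates $B$ poorly.

\section{Discussion}\label{sec:discussion}

With many covariates, the worst-case design problem has a simple answer for the numbers of arms common in clinical trials. If the variances have a common bound and there are at most twelve treatments, an ordinary balanced trial cannot be improved to first order. The gain is to be found in the analysis, where shrinkage should replace least squares. This does not conflict with the covariate-dependent designs of \citet{ARP}. Those are optimal at given coefficients, whereas the least favorable coefficients here are of order $\sqrt{p/n}$.

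Our results are asymptotic in $p$. They do not determine the minimax design for $K\ge3$ and a fixed small number of covariates, and they do not cover $p$ proportional to $n$. Independence of the covariates, up to an affine map, is used to make linear combinations with small coefficients nearly normal, and we make no claim about the constant without it. For $K\ge13$ and non-normal covariates we show that the balanced design is not minimax, but we do not identify the limit of $M_n^*$. Finally, \eqref{eq:H} involves a search over subsets, whose computation we have not studied. For normal covariates no search is needed.

\section{Appendix: Proofs}

We write $\max v$ for the largest coordinate of a vector, $|v|$ for its Euclidean norm, $\|\cdot\|$ for the Frobenius norm and $\preceq$ for the semidefinite order. Constants $C$ and $O(\cdot)$ never depend on $n$, $p$ or $\gamma$. For positive $\nu$ we put $D=\diag(\sigma_k^2/\nu_k)$, so that
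\begin{equation}\label{eq:Sigma}
\Sigma(G,\nu)=D-D(G+D)^{-1}D.
\end{equation}
Jensen's inequality and the subadditivity of the maximum give, for $a\ge0$,
\begin{equation}\label{eq:mono}
G\preceq G'+aI\quad\Longrightarrow\quad F(m,G)\le F(m,G')+e_K\sqrt a .
\end{equation}
We also use Theorem 1.1 of \citet{RV}: if a vector has independent coordinates with densities bounded by $L$, then its orthogonal projection on a $d$-dimensional subspace has density at most $(CL)^d$, with $C$ absolute. We call this the \emph{density bound}.

\subsubsection*{Proof of Lemma \ref{lem:golden}}
Let $h(\lambda)=\sqrt\lambda-\lambda/\sqrt{1+\lambda}\ge0$. Its derivative has the sign of
\[
(1+\lambda)^3-\lambda(2+\lambda)^2=1-\lambda-\lambda^2.
\]
So $h$ increases up to $\kappa$ and then decreases, and $h(\kappa)=\kappa^{1/2}-\kappa^{3/2}=\kappa^{5/2}$. Put $\Gamma=D^{-1/2}GD^{-1/2}$ and define, with the same $Z$,
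\begin{equation}\label{eq:coupling}
U=m+D^{1/2}\Gamma^{1/2}Z,\qquad U'=m+D^{1/2}\Gamma(I+\Gamma)^{-1/2}Z.
\end{equation}
These vectors have covariances $G$ and $G-\Sigma(G,\nu)$. Their difference is centered, with covariance $D^{1/2}h(\Gamma)^2D^{1/2}\preceq\kappa^5D$. By \eqref{eq:mono},
\[
r(m,G,\nu)=E\max U-E\max U'\le E\max(U-U')\le F(0,\kappa^5D)=\kappa^{5/2}w(\nu).
\]
If $m=0$ and $\Gamma=\kappa I$, then $U$ and $U'$ are $\kappa^{1/2}$ and $\kappa^{3/2}$ times $D^{1/2}Z$, and equality holds. \qed

\subsubsection*{Proof of Proposition \ref{prop:lower}}
Let $\bar B$ be the posterior mean of $B$. The Bayes regret divided by $s$ is a lower bound for $M_n(\pi)$, and it equals
\begin{equation}\label{eq:bayes}
E\max(m+BX)-E\max(m+\bar BX).
\end{equation}
For a nonrandom matrix $A$ with columns $a_j$,
\[
|E\max(m+AX)-F(m,AA^t)|\le C\Big(\sum_j|a_j|^3\Big)^{1/3}.
\]
Indeed, replacing $\max v$ by $\tau\log\sum_ke^{v_k/\tau}$ costs $O(\tau)$, and Lindeberg's replacement of the coordinates of $X$ by normal ones then costs $O(\tau^{-2}\sum|a_j|^3)$. By Jensen's inequality, the columns of $\bar B$ and $B$ satisfy $\sum E|\bar b_j|^3\le\sum E|b_j|^3=O(p^{-1/2})$. Also $E\|BB^t-G\|\to0$. Hence \eqref{eq:bayes} equals $F(m,G)-EF(m,\bar B\bar B^t)+o(1)$, uniformly over designs.

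The assignment probabilities do not involve $B$, so the posterior is normal, as for a nonrandom design. The diagonal block of its precision matrix that belongs to $b_j$ is $p(G^{-1}+\Lambda_j)$, where $\Lambda_j$ is diagonal with entries $\sum_{i\in T_k}X_{ij}^2/(n\sigma_k^2)$. A diagonal block of the inverse of a positive definite matrix dominates the inverse of that block. Combining this with the convexity of matrix inversion, which is also the key step for two treatments in \citet{ARP}, we obtain
\[
\sum_j\operatorname{Cov}(b_j\mid\text{data})\succeq\frac1p\sum_j(G^{-1}+\Lambda_j)^{-1}\succeq(G^{-1}+\bar\Lambda)^{-1},\qquad\bar\Lambda=\frac1p\sum_j\Lambda_j .
\]
Whatever the design, $\bar\Lambda$ differs from $\diag(N_k/(n\sigma_k^2))$ by at most $Cn^{-1}\sum_i\big||X_i|^2/p-1\big|$, whose mean is $O(p^{-1/2})$. Since $\bar B\bar B^t=E(BB^t\mid\text{data})-\sum_j\operatorname{Cov}(b_j\mid\text{data})$, it follows that
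\[
\bar B\bar B^t\preceq G-\Sigma(G,N/n)+aI
\]
for a random $a\ge0$ with $Ea\to0$ uniformly. Now apply \eqref{eq:mono}. \qed

\medskip
The proof of Proposition \ref{prop:upper} needs two lemmas. Put $\widehat m=\widehat\alpha/s$, $A=D^{-1/2}B$ and $W=\wA-A$. Under complete randomization the law of $(\widehat m-m,W)$ does not depend on $\gamma$.

\begin{lemma}\label{lem:ols}
Under complete randomization, $E|\widehat m-m|\to0$, and there is a matrix $W^\circ$ with independent $N(0,1/p)$ entries such that $E\|W-W^\circ\|^2\to0$.
\end{lemma}

\begin{proof}
Let $Q$ be the centered sample covariance matrix of the covariates in group $k$, with divisor $n_k$. Row $k$ of $W$ is $(n\nu_k/n_k)^{1/2}(Q^{-1/2}z)^t/\sqrt p$, where $z\sim N(0,I_p)$ is independent of the covariates and of the other groups. Take $z^t/\sqrt p$ as row $k$ of $W^\circ$. We have $(\lambda^{-1/2}-1)^2\le\lambda+\lambda^{-1}-2$ and $E\tr Q\le p$. So it suffices to show that $E(Q^{-1})_{jj}\to1$ uniformly in $j$.

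Write $(Q^{-1})_{jj}=n_k/|\xi|^2$, where $\xi$ is the projection of the $j$th column of covariates on the orthogonal complement of the other columns and the constant vector. This subspace is independent of the $j$th column and has dimension $d=n_k-p\sim n_k$ almost surely. Thus $|\xi|^2/d$ has mean one and variance $O(1/d)$. The density bound gives $P(|\xi|^2\le td)\le(Ct)^{d/2}$, so $d/|\xi|^2$ is bounded in $L^2$, and its mean tends to one.

Finally, $\widehat\alpha_k-\alpha_k=\bar\ve-\bar X^t(\widehat\beta_k-\beta_k)$, with bars denoting group means. By the Cauchy--Schwarz inequality, $E|\widehat m_k-m_k|=O(p^{-1/2}+\sqrt{p/n})$.
\end{proof}

Given the new covariate vector $X$, we have $W^\circ X\sim N(0,|X|^2I/p)$. Hence the least squares fits satisfy
\begin{equation}\label{eq:fit}
s^{-1}\big(\widehat\alpha_k+\widehat\beta_k^tX\big)_{k\le K}=m+BX+D^{1/2}Z+o(1)\quad\text{in }L^1,
\end{equation}
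uniformly in $\gamma$, with $Z$ independent of $X$.

\emph{Remark.} Suppose that $\sigma_k$ is only an upper bound on the error standard deviation. Add to $\widehat\beta_k$ an independent $N(0,(\sigma_k^2-\widehat\sigma_k^2)_+I/n_k)$ vector, where $\widehat\sigma_k^2$ is the residual variance. Since $\widehat\sigma_k^2$ is uniformly consistent in $L^1$, Lemma \ref{lem:ols} then holds uniformly over the true variances. Our upper bounds use the estimators only through this lemma, and the lower bounds are unaffected by enlarging the parameter space.

\begin{lemma}\label{lem:inv}
Let $U(x)=m+Bx$ and $\widehat U(x)=\widehat m+\widehat Bx$ be nonrandom affine maps, and let $\ell(x)=\max U(x)-U_{\widehat k}(x)$, where $\widehat k$ is the smallest maximizer of $\widehat U(x)$. Let $\mathcal V$ be the span of the rows of $B$ and $\widehat B$. Suppose that every unit vector in $\mathcal V$ has entries of absolute value at most $\eta\le1$ outside $J$. Let $X^\circ$ be $X$ with the coordinates outside $J$ replaced by independent standard normal variables. Then
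\[
|E\ell(X)-E\ell(X^\circ)|\le C\eta^{1/7}\big(|m-\widehat m|+\|B-\widehat B\|\big).
\]
\end{lemma}

\begin{proof}
Put $\Xi=U-\widehat U$, and let $k_t$ be the smallest maximizer of $\widehat U+t\Xi$. Differentiating $\max(\widehat U+t\Xi)$ in $t$ gives $\ell=\int_0^1(\Xi_{k_t}-\Xi_{k_0})\,dt$. Each nonempty set $\{x:k_t=k\}$ is an intersection of fewer than $K$ half-spaces with unit normals in $\mathcal V$. So it suffices to compare the two expectations of
\[
(\xi_0+\xi^tx)\prod_i1\{v_i^tx\ge a_i\},\qquad \xi,v_i\in\mathcal V,\quad|v_i|=1,\quad|\xi_0|+|\xi|\le1.
\]
Smooth each indicator over an interval of length $\tau\le1$. By the density bound and the Cauchy--Schwarz inequality, each expectation changes by at most $C\sqrt\tau$. As a function of $y_0=\xi_0+\xi^tx$ and the $v_i^tx$, the smoothed expression has third derivatives bounded by $C\tau^{-3}(1+|y_0|)$. Coordinate $j$ enters these variables with a coefficient vector $c_j$, where $\sum|c_j|^2\le K$ and $|c_j|\le\sqrt K\eta$ for $j\notin J$. As fourth moments are bounded, Lindeberg's replacement costs at most $C\tau^{-3}\sum_{j\notin J}|c_j|^3\le C\tau^{-3}\eta$. Take $\tau=\eta^{2/7}$.
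\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:upper}}
We condition on a few influential covariates and treat the rest as normal, a device familiar from the study of threshold functions \citep{Servedio}. The choice \eqref{eq:H} ensures that conditioning on a few more covariates barely changes the estimator.

\emph{Step 1: a good event.} Let $\Pi_J$ be the orthogonal projection on the span of the rows of $\wA$ and the coordinate vectors indexed by $J$. Define $\Pi_J^0$ in the same way with $A$ in place of $\wA$. Put $q=3K\sqrt p$. For fixed $J$ with $|J|\le q$, the variable $p\|W^\circ\Pi^0_J\|^2$ is chi-square with at most $K(K+q)$ degrees of freedom. There are at most $(p+1)^q$ such sets, and $q\log p=o(p)$. By a union bound and Lemma \ref{lem:ols}, there is a sequence $\ve\to0$ such that, with probability tending to one uniformly in $\gamma$,
\begin{equation}\label{eq:good}
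\|WW^t-I\|\le\ve\qquad\text{and}\qquad\|W\Pi_J^0\|\le\ve\quad\text{for all }|J|\le q.
\end{equation}
Put $\widehat B=D^{1/2}\widehat A$. The loss of \eqref{eq:rule}, divided by $s$, is the function $\ell$ of Lemma \ref{lem:inv}, and $\ell\le2|U-\widehat U|$. We always have $\|\widehat A-A\|\le\|W\|+\sqrt K$, which is bounded in $L^2$. So the complement of \eqref{eq:good} contributes $o(1)$, and we work on \eqref{eq:good}.

\emph{Step 2: the estimator is nearly a projection.} Let $|J|\le q$. Since $W_{-J}A_{-J}^t=W\Pi_J^0A_{-J}^t$ and $W_{-J}W_{-J}^t=I+O(\ve)$, expanding $S_J$ gives
\begin{equation}\label{eq:gram}
(1-C\ve)(I+A_{-J}A_{-J}^t)\preceq S_J\preceq(1+C\ve)(I+A_{-J}A_{-J}^t).
\end{equation}
In particular $A_{-J}^tS_J^{-1}\wA_{-J}$ and $S_J^{-1}\wA_{-J}$ are bounded, and the eigenvalues of $S_J$ are at least $1-C\ve$. Therefore
\begin{equation}\label{eq:proj}
W\Pi_J=W_J+\big(W\Pi_J^0A_{-J}^t+W_{-J}W_{-J}^t\big)S_J^{-1}\wA_{-J}
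=S_J^{-1}\wA_{-J}+O(\ve)=\Theta_J\wA_{-J}+O(\ve).
\end{equation}
It follows that $W\Pi_JW^t=S_J^{-1}+O(\ve)$ and $\|W\Pi_J\|^2=\tr\Theta_J+O(\ve)$. Also $A(I-\Pi_J)=-W(I-\Pi_J)$, because $\wA\Pi_J=\wA$. By \eqref{eq:gram} and \eqref{eq:Sigma},
\begin{equation}\label{eq:resid}
B(I-\Pi_J)B^t=D^{1/2}(I-S_J^{-1})D^{1/2}+O(\ve)=\Sigma(B_{-J}B_{-J}^t,\nu)+O(\ve).
\end{equation}
Since $0\le\tr\Theta_J\le K$ for every $J$, we have $|H|\le K\sqrt p$. So \eqref{eq:proj} applies to $H$, and $\widehat A=A\Pi_H+O(\ve)$.

\emph{Step 3: the set $J$.} Let $\eta=p^{-1/8}$. Form $J$ by adding to $H$ every index whose coordinate vector has a projection on $\mathcal V$ longer than $\eta$. As $\dim\mathcal V\le2K$, we have $|J\setminus H|\le2Kp^{1/4}$ and $|J|\le q$. The projections $\Pi_H$ and $\Pi_J$ are nested, so the maximality of $H$ gives
\[
\|A(\Pi_J-\Pi_H)\|^2=\|W\Pi_J\|^2-\|W\Pi_H\|^2=\tr\Theta_J-\tr\Theta_H+O(\ve)\le2Kp^{-1/4}+O(\ve).
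\]
Hence $\widehat B=B\Pi_J+o(1)$. By Lemma \ref{lem:inv} we may replace $X$ by $X^\circ$ at an expected cost $o(1)$. If $X$ is normal and $H=\emptyset$, skip this step and take $J=\emptyset$, $X^\circ=X$.

\emph{Step 4: the regret.} Condition on the data. The vector $(I-\Pi_J)X^\circ$ is centered and independent of $\Pi_JX^\circ$. So the conditional mean of $U=m+BX^\circ$ given $\Pi_JX^\circ$ is $\bar U=m+B\Pi_JX^\circ$. The decision $\widehat k$ is a function of $\Pi_JX^\circ$, because $\widehat B\Pi_J=\widehat B$. Thus
\[
E\ell(X^\circ)=E\max U-E\bar U_{\widehat k}\le E\max U-E\max\bar U+2E|\widehat U-\bar U|,
\]
and the last term is at most $2|\widehat m-m|+o(1)$. Given the coordinates in $J$, both $U$ and $\bar U$ are normal with mean $m+B_JX$. The covariance of $U$ is $B_{-J}B_{-J}^t$, and that of $\bar U$ is smaller by the matrix \eqref{eq:resid}. The result follows from \eqref{eq:mono}. \qed

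\subsubsection*{Proof of Theorem \ref{thm:fixed}}
For (a), let $\nu'_k=\nu_k+\delta$ with $\delta>0$, and take $m=0$, $G=\kappa\diag(\sigma_k^2/\nu_k')$ in Proposition \ref{prop:lower}. By continuity, monotonicity and Lemma \ref{lem:golden},
\[
\liminf M_n(\pi)\ge r(0,G,\nu)\ge r(0,G,\nu')=\kappa^{5/2}w(\nu').
\]
Let $\delta\to0$. Part (b) follows from (a), Proposition \ref{prop:upper} and Lemma \ref{lem:golden}.

For (c), $E\max_ka_kZ_k$ is convex in $a$ and strictly increasing in each $a_k>0$, while $\sigma_k/\sqrt{\nu_k}$ is strictly convex in $\nu_k$. So $w$ is strictly convex. It tends to infinity at the boundary, so it has a unique minimizer. Minimaxity follows by applying (a) along subsequences on which $\nu^{(n)}$ converges. \qed

\subsubsection*{Proof of Lemma \ref{lem:twelve}}
We use the following values \citep{Teich}:
\[
e_{11}=1.5864364,\quad e_{12}=1.6292276,\quad e_{13}=1.6679902,\quad e_{14}=1.7033816,\quad e_{15}=1.7359134.
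\]

\emph{The case $K\ge13$.} The quantity $K(e_K-e_{K-1})=\int K\Phi^{K-1}\bPhi$ is the mean of the decreasing function $\bPhi/\varphi$ at $\max_{k\le K}Z_k$, so it decreases in $K$. Hence $2K(e_K-e_{K-1})/e_K$ is at most its value at $K=13$, which is less than $0.605<\kappa$. Using $x^2\ge1-2(1-x)$ we get $(e_{K-1}/e_K)^2>1-\kappa/K$. Since $t(\kappa)=\kappa$ and $t(\kappa K/(K-1))=\kappa(1-\kappa/K)^{-1/2}$, inequality \eqref{eq:twelve} fails.

\emph{The case $K\le3$.} By \eqref{eq:three}, the left side of \eqref{eq:twelve} is concave and symmetric in $y$.

For $4\le K\le12$ we bound the left side by a sum of functions of one variable, as in the equivalence theory of \citet{KW}, and compare each with a tangent line.

\emph{Step 1: notation.} Let $\rho=\varphi/\Phi$. This function is log-concave, and $x\rho(x)<0.3$ for all $x$ (the maximum is $0.2945\ldots$). Put
\[
c_0=\int_0^\infty(-\log\Phi)=\int_0^\infty x\rho(x)\,dx,\qquad\mu_j=\int_0^\infty(2\bPhi)^j,\qquad
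e_j^+=E\max(0,Z_1,\ldots,Z_j)=e_j+2^{-j}\mu_j .
\]
On $[0,\infty)$ we have $\bPhi+\bPhi^2/2\le-\log\Phi\le(2\log2)\bPhi$. Also $\int_0^\infty\bPhi=1/\sqrt{2\pi}$ and $\int_0^\infty\bPhi^2=(\sqrt2-1)/(2\sqrt\pi)$. Hence $0.457<c_0<0.554$. Log-concavity gives $2\bPhi(x)\le\exp(-x\sqrt{2/\pi})$, so $\mu_j\le\sqrt{\pi/2}/j$. For $u>0$ define
\[
\Psi_j(u)=\int_0^\infty\Phi(x)^j\{-\log\Phi(x/u)\}\,dx,\qquad\psi_j(u)=\Psi_j(u)-c_02^{-j}u,
\]
and let both vanish at $u=0$. Then $\Psi_j'(u)=\int_0^\infty\Phi(uz)^jz\rho(z)\,dz$, and $\Psi_j'(1)=e_j^+/j$. Apply $a\ge b+b\log(a/b)$ with $a=\prod_k\Phi(x/u_k)$ and $b=\Phi(x)^j$, and integrate over $x>0$. For all $j$ and all $u_k\ge0$ this gives
\begin{equation}\label{eq:lin}
E\max(0,u_1Z_1,\ldots,u_KZ_K)\le e_j^++\sum_{k=1}^K\Psi_j(u_k)-j\Psi_j(1).
\end{equation}

\emph{Step 2: the negative part.} Let $K\ge4$ and $u_k=t(y_k)/\kappa$. We show that
\begin{equation}\label{eq:sep}
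E\max_ku_kZ_k-e_K\le\sum_k\{\psi_K(u_k)-\psi_K(1)\}.
\end{equation}
For $u=t(y)/\kappa\in[0,1/\kappa)$ put $d=1-u+(y-\kappa)/2$ and $q=u^{-2}-1+y-\kappa$, with $q=\infty$ at $u=0$. Since $y-\kappa=\kappa(u^2-1)/(1-\kappa^2u^2)$,
\[
2d=(1-u)^2\Big\{1+\frac{\kappa^2(1+u)^2}{1-\kappa^2u^2}\Big\},\qquad q=2d+(1-u)^2\,\frac{1+2u}{u^2}.
\]
Thus $x:=1.45\,d\ge(1-u)^2$. We claim that
\begin{equation}\label{eq:scalar}
1-(1+q/4)^{-1/2}\le x.
\end{equation}
This is clear if $x\ge1$. Otherwise $u>0$ and $(1-x)^{-1}\ge\{u(2-u)\}^{-1}\ge\frac1{2u}+\frac14$. As $u<2$,
\[
(1-x)^{-2}-1=x\big\{(1-x)^{-2}+(1-x)^{-1}\big\}\ge x\Big\{\frac{1+2u}{4u^2}+\frac7{16}\Big\}\ge\frac q4,
\]
which proves \eqref{eq:scalar}.

For $x>0$ the function $b\mapsto\log\bPhi(x\sqrt b)$ is convex, because $\varphi(z)/(z\bPhi(z))$ decreases on $z>0$. The mean of the $u_k^{-2}$ is $\bar b=1+\sum q_k/K$. By Jensen's inequality,
\[
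E\big(\max_ku_kZ_k\big)_-=\int_0^\infty\prod_k\bPhi(x/u_k)\,dx\ge2^{-K}\mu_K\,\bar b^{-1/2}.
\]
The left side of \eqref{eq:scalar} is increasing and subadditive in $q\ge0$, and $K\ge4$. So $1-\bar b^{-1/2}\le1.45\sum d_k=1.45\sum(1-u_k)$. Since $1.45\mu_K<0.455<c_0$, the expected negative part is at least $2^{-K}\{\mu_K-c_0\sum(1-u_k)\}$. Subtracting this from \eqref{eq:lin} with $j=K$ gives \eqref{eq:sep}.

\emph{Step 3: shape.} Let either $4\le j\le12$ and $y_0=\kappa$, or $j=11$ and $y_0=12\kappa/11$. Put $t_0=t(y_0)$ and $\chi(y)=\psi_j(t(y)/t_0)$. We show that $\chi'$ is unimodal, that is, nondecreasing and then nonincreasing.

Let $f=j\Phi^{j-1}\varphi$ and $T(z)=\int_z^\infty x\rho(x)\,dx$ for $z\ge0$. Both are log-concave. Integration by parts gives $\psi_j'(u)=ua(u)$, where $a(u)=\int_0^\infty f(uz)T(z)\,dz$. Hence $\chi'(y)$ is a positive constant times $a(u)(1-t^2)^2$, with $t=t(y)$ and $u=t/t_0$.

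A theorem of \citet{Ball} states that if $h$ is an integrable log-concave function with $h(0)>0$, then $v\mapsto\{\int_0^\infty h(zv)\,dz\}^{-1}$ is convex; see \citet[Theorem 2.2]{Klartag} for the version without symmetry. Taking $h(x,z)=f(x)T(z)1\{z\ge0\}$ and $v=(u,1)$ shows that $1/a$ is convex. On $t^2\le1/3$ the function $(1-t^2)^2$ is concave. So on this range every level set $\{t:(1-t^2)^2-\lambda/a(u)\ge0\}$, $\lambda>0$, is an interval.

It remains to show that $\chi'$ decreases when $t^2\ge1/3$. The derivative of $\log\chi'$ with respect to $\log t$ is $\theta-4y$, where $\theta=ua'(u)/a(u)$, and $4y\ge2$ on this range. Let $V$ have density proportional to $f(uz)T(z)$ on $z>0$. Then
\[
\theta=E\{(j-1)uV\rho(uV)-u^2V^2\}\le0.3(j-1)-u^2EV^2 .
\]
Integration by parts gives $1+\theta=E\{V^2\rho(V)/T(V)\}\le2EV^2$, since $\rho\le2\varphi$ and $T\ge\varphi$. If $\theta\ge2$, then $EV^2\ge3/2$, and so $\theta\le0.3(j-1)-1/(2t_0^2)$. The right side is at most $3.3-1.309$ in the first case and $3-1.24$ in the second. This contradiction shows that $\theta<2$, and unimodality follows.

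Let $l$ be the tangent to $\chi$ at $y_0$:
\begin{equation}\label{eq:tangent}
l(y)=\psi_j(1)+\frac{\psi_j'(1)}{2(1+y_0)}\Big(\frac y{y_0}-1\Big).
\end{equation}
Unimodality implies that
\begin{equation}\label{eq:shape}
\text{if } y'<y_0\text{ and }\chi(y')<l(y'),\text{ then }\chi\le l\text{ on }[y',\infty).
\end{equation}
Indeed, $\chi'$ then exceeds $\chi'(y_0)$ somewhere in $(y',y_0)$. So $\chi'\le\chi'(y_0)$ beyond $y_0$, while on $[y',y_0]$ the difference $l-\chi$ is nondecreasing and then nonincreasing.

\emph{Step 4: $4\le K\le11$.} For $y_0=\kappa$ the tangent has intercept $I_j=\psi_j(1)-\frac\kappa2\psi_j'(1)$. Bound $\Psi_j(1)$ below using $-\log\Phi\ge\bPhi+\bPhi^2/2+\bPhi^3/3$. Extending the resulting integral to the whole line adds at most $\frac{11}62^{-j}\mu_j$. As $\int_{\mathbb R}\Phi^j\bPhi=e_{j+1}-e_j$, we obtain
\[
I_j\ge-\tfrac{11}6e_j+3e_{j+1}-\tfrac32e_{j+2}+\tfrac13e_{j+3}-\frac{\kappa e_j}{2j}
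-2^{-j}\Big\{\Big(\frac{11}6+\frac\kappa{2j}\Big)\mu_j+\Big(1-\frac\kappa2\Big)c_0\Big\}.
\]
The expression in braces is below $0.6$ for $j\ge11$. Hence
\begin{equation}\label{eq:I}
I_{11}>0.04502-0.04457-0.00030>0,\qquad I_{12}>0.04061-0.04196-0.00015=-0.0015 .
\end{equation}
Next, $\psi_j(1)/\psi_j'(1)$ is the mean of $(-\log\Phi(x))/(x\rho(x))$ under the density proportional to $\{(2\Phi(x))^j-1\}x\rho(x)$ on $x>0$. The function being averaged decreases, because $-\log\Phi(x)=\int_x^\infty\rho$ and $\rho$ is log-concave. The densities have increasing likelihood ratios in $j$, because $(b^{j+1}-1)/(b^j-1)$ increases in $b>1$. So the mean decreases in $j$, and $I_K>0$ for all $4\le K\le11$. By \eqref{eq:shape} with $y'=0$ we have $\chi\le l$ everywhere. Since the $y_k$ have mean $\kappa$, the right side of \eqref{eq:sep} is at most zero.

\emph{Step 5: $K=12$.} Define $y_*$ by $t(y_*)=0.4\kappa$. Then $y_*>0.065$ and $y_*/\kappa>0.1053$. The tangent to $\log\Phi$ at $0.6$, where $\Phi(0.6)=0.725747$, gives $\Phi(x)^{11}\le\exp(-6.55+5.06x)$ for $x\ge0$. Also $\int_0^\infty e^{bx}\bPhi(x/u)\,dx\le(e^{b^2u^2/2}-\frac12)/b$ for $b>0$. Therefore
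\begin{equation}\label{eq:small}
\psi_{12}(0.4)\le\Psi_{11}(0.4)\le(2\log2)\,e^{-6.55}\,\frac{e^{2.0483}-\frac12}{5.06}<0.0029 .
\end{equation}

Suppose first that all $y_k\ge y_*$, and take $j=12$, $y_0=\kappa$. We have $\frac\kappa2\psi_{12}'(1)\ge\frac\kappa2(e_{12}/12-c_02^{-12})>0.0419$. By \eqref{eq:I} and \eqref{eq:small},
\[
l(y_*)>-0.0015+0.0419\cdot0.1053>0.0029>\chi(y_*).
\]
So $\chi(y_k)\le l(y_k)$ for all $k$ by \eqref{eq:shape}, and \eqref{eq:sep} gives the result.

Otherwise, say $y_{12}<y_*$. Now take $j=11$ and $y_0=12\kappa/11$, so that $t_0=\kappa(1-\kappa/12)^{-1/2}$, and put $u_k=t(y_k)/t_0$. By \eqref{eq:tangent}, $l(0)>I_{11}>0$. Hence $\chi\le l$ everywhere, and
\[
\frac{\chi(y_0)}{y_0}>\chi'(y_0)\ge\frac{e_{11}/11-c_02^{-11}}{2y_0(1+y_0)}>0.063 .
\]
On the other hand, $\chi(y_*)/y_*<0.045$ by \eqref{eq:small}. It follows that $\chi(y)\le0.045\,y$ on $[0,y_*]$. For otherwise $\chi(y)-0.045\,y$, which vanishes at zero, would be positive, then negative, then positive, contrary to the unimodality of $\chi'$.

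Since $t$ is concave, $\Psi_{11}(t(y)/t_0)=\chi(y)+c_02^{-11}t(y)/t_0$ also lies below its tangent at $y_0$, whose slope exceeds $0.063$. Moreover $\sum_{k\le11}(y_k-y_0)=-y_{12}$ and $u_{12}<0.4$. So \eqref{eq:lin} with $j=11$ gives
\[
E\max_ku_kZ_k\le e_{11}^+-0.063\,y_{12}+0.045\,y_{12}+0.4\,c_02^{-11}<1.58661 .
\]
Since $\kappa e_{12}/t_0=e_{12}\sqrt{1-\kappa/12}>1.58671$, multiplying by $t_0$ proves \eqref{eq:twelve}. \qed

\medskip
For Theorem \ref{thm:twelve}(b) we need to know that the maximizer in Lemma \ref{lem:golden} is essentially unique. Let $P$ be the projection in $\mathbb R^K$ that subtracts the mean of the coordinates.

\begin{lemma}\label{lem:stable}
Let $D=I$. If $r(m,G,\nu)\to\kappa^{5/2}e_K$ along a sequence of pairs $(m,G)$, then $Pm\to0$ and $PGP\to\kappa P$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{lem:golden}, $F(0,h(G)^2)\to F(0,\kappa^5I)$, while $h(G)^2\preceq\kappa^5I$. The function $F(0,\cdot)$ is monotone and continuous, and it is differentiable at $\kappa^5I$. Its gradient there is invariant under permutations, is orthogonal to the matrix of ones, and has positive trace. So the gradient is a positive multiple of $P$, and it follows that $\tr P\{\kappa^5I-h(G)^2\}\to0$. Let $\Pi$ be the spectral projection of $G$ for the eigenvalues within $\ve$ of $\kappa$. If $\ve\to0$ slowly enough, then $P(I-\Pi)\to0$.

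The normal vector $V=P\{m+G^{1/2}(I-\Pi)Z\}$ is independent of $\Pi Z$. In the coupling \eqref{eq:coupling},
\[
PU=V+\kappa^{1/2}P\Pi Z+o(1),\qquad PU'=V+\kappa^{3/2}P\Pi Z+o(1)\qquad\text{in }L^2.
\]
We have $r=E\max PU-E\max PU'$ and $P\Pi P\to P$. Hence $r=E\omega(V)+o(1)$, where
\[
\omega(v)=E\max(v+\kappa^{1/2}Z)-E\max(v+\kappa^{3/2}Z)=\int_{\kappa^{3/2}}^{\kappa^{1/2}}EZ_{\arg\max(v+aZ)}\,da\le\kappa^{5/2}e_K .
\]
If $v_1-v_2\ge\delta$, then index 2 is not selected on the event that $Z_2$ is largest and $Z_2-Z_1<\delta$. The same holds for any pair of indices, so $\omega(v)\le\kappa^{5/2}e_K-c(\delta)$, with $c(\delta)>0$, whenever the range of $v$ is at least $\delta$. Thus $V\to0$ in probability, and in $L^2$ because $V$ is normal. The mean and covariance of $PU$ therefore converge as stated.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:twelve}}
(a) Let $G^*=\kappa\diag(\sigma_k^2/\nu_k^*)$. By Theorem \ref{thm:fixed}, Proposition \ref{prop:lower} and Lemma \ref{lem:golden}, it suffices to show that $\nu^*$ minimizes $r(0,G^*,\cdot)$. With $a_k=\sigma_k/\sqrt{\nu_k^*}$,
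\[
r(0,G^*,\nu)=\sqrt\kappa\,\Big\{w(\nu^*)-E\max_ka_k\,t(\kappa\nu_k/\nu_k^*)\,Z_k\Big\}.
\]
For equal variances and $K\le12$ the claim is Lemma \ref{lem:twelve}. For $K\le3$ this function of $\nu$ is convex by \eqref{eq:three}, since $t^2$ is concave. By Lemma \ref{lem:golden} it lies below $\kappa^{5/2}w$ and touches it at $\nu^*$. Both functions are differentiable there, so their gradients agree. Hence $\nu^*$ is a stationary point of $r(0,G^*,\cdot)$ on the simplex, and so a minimizer.

(b) Scale so that $K\sigma^2=1$, and put $r^*=\kappa^{5/2}e_K$. Procedure 1 is balanced complete randomization with the rule \eqref{eq:rule}. Procedure 2 is complete randomization with proportion $\delta$ for $T_K$ and equal proportions for the rest. It selects the largest least squares fit after subtracting $sb$ from the fit for $T_K$. Let $R_1(\gamma)$ and $R_2(\gamma)$ be the two regrets divided by $s$. Then $\sup R_1\le r^*+o(1)$. The loss of Procedure 2, divided by $s$, is at most $b$ plus twice the largest scaled error of the fits. So $\sup R_2\le C$ by \eqref{eq:fit}.

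Suppose that $P(m+BX)$ converges in law to $N(0,\kappa P)$. By \eqref{eq:fit} and uniform integrability, $R_2$ then converges to the risk of the same selection rule in the problem of Section \ref{sec:limit} with $U\sim N(0,\kappa I)$. As $b\to\infty$ and then $\delta\to0$, this risk tends to
\[
\kappa^{1/2}e_K-\kappa^{3/2}e_{K-1}(1-\kappa/K)^{-1/2},
\]
which is less than $r^*$ by Lemma \ref{lem:twelve}. Fix $b$ and $\delta$ for which the risk is less than $r^*$.

We show that this convergence in law holds along every sequence of parameters with $R_1\to r^*$. By Proposition \ref{prop:upper} and Lemmas \ref{lem:golden} and \ref{lem:stable}, $P(m+B_JX)\to0$ and $PB_{-J}B_{-J}^tP\to\kappa P$ in probability. The density bound, applied given the data, forces $PB_J\to0$ in probability. Hence $Pm\to0$ and $PBB^tP\to\kappa P$. By the construction of $J$, the columns of $PB$ outside $J$ have norm at most $p^{-1/8}\|PB\|$. So the largest column norm of the nonrandom matrix $PB$ tends to zero, and Lyapunov's central limit theorem applies.

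Consequently there is $\epsilon>0$ such that $\min(R_1,R_2)\le r^*-\epsilon$ for all $\gamma$ and all large $n$. Run Procedure 2 with probability $\theta$ and Procedure 1 otherwise. The normalized maximal regret is at most
\[
\max\{(1-\theta)(r^*-\epsilon)+\theta C,\ r^*-\theta\epsilon\}+o(1),
\]
and the maximum is less than $r^*$ for small $\theta>0$. \qed

\subsubsection*{Proof of Theorem \ref{thm:adaptive}}
By continuity, the supremum defining $v^*$ may be restricted to positive definite $G$. Proposition \ref{prop:lower} then gives $\liminf M_n^*\ge v^*$.

\emph{A two-stage design.} Fix a small $\delta>0$. Choose a finite set $\mathcal N$ of positive vectors with sums less than $1-\delta$, such that for every probability vector $\nu$ some member of $\mathcal N$ dominates $(1-2\delta)\nu$. Since $r(m,G,c\nu)=c^{-1/2}r(\sqrt c\,m,cG,\nu)$,
\[
\min_{\nu\in\mathcal N}r(m,G,\nu)\le(1-2\delta)^{-1/2}v^*\qquad\text{for all }m,G.
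\]
Run a pilot with $\lfloor\delta n/K\rfloor$ subjects per arm. Let $\widehat m$ and $\widetilde B$ be its least squares estimators of $m$ and $B$, and let $\widehat G$ be the positive part of $\widetilde B\widetilde B^t-\diag(K\sigma_k^2/\delta)$. Choose $\widehat\nu\in\mathcal N$ to minimize $r(\widehat m,\widehat G,\cdot)$. Randomize the remaining subjects into groups of sizes $\lfloor n\widehat\nu_k\rfloor$, and apply \eqref{eq:rule} with $H=\emptyset$ to their data alone. Put $G=BB^t$. By Proposition \ref{prop:upper}, the normalized regret is at most $Er(m,G,\widehat\nu)+o(1)$. Since $r$ is bounded for $\nu\in\mathcal N$, it suffices to show that
\begin{equation}\label{eq:pilot}
r(\widehat m,\widehat G,\nu)-r(m,G,\nu)\to0
\end{equation}
in probability, uniformly in $\gamma$, for each $\nu\in\mathcal N$.

By Lemma \ref{lem:ols} and \eqref{eq:gram}, there is $\ve\to0$ such that, with probability tending to one uniformly in $\gamma$,
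\[
|\widehat m-m|\le\ve\qquad\text{and}\qquad-\ve(G+I)\preceq\widehat G-G\preceq\ve(G+I).
\]
Fix $a\in(0,1)$. By \eqref{eq:Sigma} and \eqref{eq:mono}, adding $aI$ to the prior covariance changes $r$ by at most $C\sqrt a$. On the above event, both chi-square divergences between the priors $N(m,G+aI)$ and $N(\widehat m,\widehat G+aI)$ tend to zero uniformly. Under its own prior, the loss of a Bayes rule is at most twice the distance from $U$ to its posterior mean, so its second moment is at most $4\tr D$. By the Cauchy--Schwarz inequality, its risk under the other prior differs by $o(1)$. The two Bayes risks therefore differ by $o(1)$. Letting $a\to0$ proves \eqref{eq:pilot}, and letting $\delta\to0$ gives $M_n^*\to v^*$.

\emph{The upper bound on $v^*$.} Let $U\sim N(m,G)$ with $G$ positive definite, and put $|\sigma|^2=\sum\sigma_k^2$ and $c=2/|\sigma|$. We first discard treatments that add little. Choose a nonempty set $\mathcal K\subseteq\{1,\ldots,K\}$ maximizing
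\[
E\max_{k\in\mathcal K}U_k-c\sum_{k\in\mathcal K}\sigma_k^2 .
\]
Comparison with the full set shows that restricting attention to $\mathcal K$ costs at most $c|\sigma|^2=2|\sigma|$. If $|\mathcal K|=1$ we are done.

Otherwise, for $k\in\mathcal K$ let $\Delta_k=\max_{j\in\mathcal K\setminus\{k\}}U_j-U_k$ and $q_k(x)=\Pr(\Delta_k\le x)$. Allocate $\nu_k=q_k(0)$, the probability that $k$ is best in $\mathcal K$, as in \citet{Thompson}. The variable $\Delta_k$ is a convex function of $U$, and marginals of log-concave functions are log-concave \citep{Prekopa}. So $q_k$ is log-concave, and $q_k(x)\le\nu_ke^{\lambda_kx}$ for all $x$ and some $\lambda_k>0$. Removing $k$ does not improve $\mathcal K$, so
\[
c\sigma_k^2\le E(\Delta_k)_-=\int_{-\infty}^0q_k\le\nu_k/\lambda_k .
\]
Thus the noise variance $d_k=\sigma_k^2/\nu_k$ satisfies $2\lambda_kd_k\le|\sigma|$.

Let $\zeta_k\sim N(0,d_k)$ be the noise in observation $k$. Let $k^*$ and $\widehat k$ maximize $U_k$ and $U_k+\zeta_k$ over $\mathcal K$. The loss $\ell=(\Delta_{\widehat k})_+$ is at most $\zeta_{\widehat k}-\zeta_{k^*}$. With $V_k=2\zeta_k-2|\sigma|$,
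\[
\ell\le2(\zeta_{\widehat k}-\zeta_{k^*})-\ell\le2|\sigma|-2\zeta_{k^*}+\sum_{k\in\mathcal K}\big(V_k-(\Delta_k)_+\big)_+ .
\]
Here $E\zeta_{k^*}=0$. For $v>0$ we have $E(v-(\Delta_k)_+)_+=\int_0^vq_k\le\nu_kve^{\lambda_kv}$. By exponential tilting and $2\lambda_kd_k\le|\sigma|$,
\[
E\big\{(V_k)_+e^{\lambda_kV_k}\big\}=e^{2\lambda_k(\lambda_kd_k-|\sigma|)}\,E(V_k+4\lambda_kd_k)_+\le E(2\zeta_k)_+=\sqrt{2d_k/\pi}.
\]
Therefore $E\ell\le2|\sigma|+\sqrt{2/\pi}\sum_k\sigma_k\sqrt{\nu_k}\le3|\sigma|$. Adding the cost of the restriction gives $v^*\le5|\sigma|$.

\emph{The lower bound on $v^*$.} Scale so that $K\sigma^2=1$, and take $m=0$ and $G=a^2I$ with $a^2=2\log K$. For any $\nu$, at least $\lceil K/2\rceil$ arms have precision $K\nu_k\le2$, and hence posterior variance at least $1/3$. By \eqref{eq:mono},
\[
v^*\ge a\,E\{\max(V_1,V_2)-\max(uV_1,V_2)\},\qquad u=\{1-1/(3a^2)\}^{1/2},
\]
where $V_1$ and $V_2$ are independent maxima of $\lceil K/2\rceil$ and $\lfloor K/2\rfloor$ standard normal variables. The right side is positive for each $K$. As $K\to\infty$, the variables $aV_1$ and $aV_2$, after a common centering, converge in law to independent standard Gumbel variables. Also $a(1-u)V_1\to1/6$ in $L^1$. The right side therefore tends to $\log2-\log(1+e^{-1/6})>0$, so it is bounded below by a positive constant. \qed

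\end{document}
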